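\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fs}{\mathfrak s}
\newcommand{\bd}{\mathbf d}
\newcommand{\git}{/\!\!/}
\newcommand{\Tutte}{\mathsf T}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\tr}{\operatorname{tr}}
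\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title[Singular quotients with an adjoint factor]
{Singular quotients with an adjoint factor.\\
Abelianization and Betti numbers formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14L24; Secondary 16G20, 14B15, 14M25}

\begin{abstract}
We study the ordinary rational cohomology with compact supports of a GIT
quotient $(\g\times Y)\git G$, where $\g$ is the Lie algebra of a connected
reductive group $G$. Strictly semistable points are allowed.

We obtain three results:
\begin{enumerate}
\item[a)] For every affine $G$-variety $Y$, this cohomology is, up to a shift,
the Weyl group invariant part of that of the quotient of $Y$ by a maximal torus.
\item[b)] We compute it when $Y$ is an orthogonal representation. This gives a
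closed formula for the Betti numbers of all moduli spaces of semistable
representations of a symmetric quiver with a loop at each vertex. The variety of
invariants of $m$ matrices of size $n$ is the first example.
\item[c)] We determine the local Betti numbers at every point, and the local
cohomological dimension, of the variety of matrix invariants and of the moduli
space of semistable bundles of any rank and degree on a curve of genus at least $2$.
\end{enumerate}
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a connected complex reductive group with Lie algebra $\g$. Let $T_\C$
be a maximal torus, $\ell$ its dimension, and $W$ the Weyl group. For an affine
$G$-variety $Y$ and a character $\theta$ of $G$ we consider the quotient
$(\g\times Y)\git_\theta G$. The basic example is the variety of matrix invariants
\[
  M_{m,n}=\mathfrak{gl}_n^{\oplus m}\git GL_n .
\]
It is a cone, so the groups of interest are the $H^i_c(M_{m,n})$, or equivalently
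the cohomology groups of the link. The singularities of these cones are also those
of moduli spaces of semistable bundles on curves.

If every semistable point of a representation is stable, the Betti numbers of the
quotient can be found by Kirwan's method \cite{Kir1}. Otherwise one usually
computes something else: the intersection cohomology \cite{Kir2,MR}, or the number
of points over finite fields \cite{Re}. Neither gives the Betti numbers of the
singular space itself, as its cohomology is not pure. To our knowledge these
numbers have remained unknown for $M_{m,n}$ outside small cases. The purpose of
this paper is to compute them.

Our first result is an isomorphism
\begin{equation}\label{eq:star}
  H^i_c\bigl((\g\times Y)\git_\theta G\bigr)\cong
  H^{i-2\ell}_c(Y\git_\theta T_\C)^W .
  \tag{$*$}
\end{equation}
Nothing is assumed about $Y$ or about stabilizers. (See Theorem~\ref{thm:abel}.)
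This resembles the theorem of Ellingsrud--Str\o mme \cite{ES}, Brion \cite{Br} and
Martin \cite{Ma}, which identifies the cohomology of a quotient by $G$ with the
anti-invariant part of that of the quotient by $T_\C$. That theorem, however, needs
semistable points to be stable. It fails already for
$\mathfrak{sl}_2\git SL_2=\C$, where the torus quotient is $\C^2$ and has no
anti-invariant classes. In \eqref{eq:star} it is the factor $\g$ which removes the
hypothesis.

When $Y$ is a representation, \eqref{eq:star} leaves us with a singular toric
variety. Betti numbers of such varieties are in general not even determined by the
combinatorial type of the fan \cite{Mc}. But for an orthogonal representation we
get a Lawrence toric variety \cite{HaS}, and we show that its cohomology is a direct
sum over the flats of the arrangement of weights. The summands are built from orbit
spaces of the \emph{compact} torus, which were studied in \cite{DPV,HuS}. The
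resulting formula for an arbitrary $G$ is Theorem~\ref{thm:general}.

Let us write it out for $M_{m,n}$ with $m\ge2$. Let $\Theta$ be the linear operator
$x^n\mapsto(-q^{1/2})^{(m-1)n^2}x^n$, and put
$\Exp_\Theta=\Theta\circ\Exp\circ\Theta^{-1}$, where $\Exp$ is the plethystic
exponential. The Donaldson--Thomas polynomials $z_n(q)$ of \cite{KoS} are defined by
\[
  \sum_{n\ge0}\frac{x^n}{(1-q)\cdots(1-q^n)}
  =\Exp_\Theta\Bigl(\frac1{1-q}\sum_{n\ge1}z_n(q)x^n\Bigr).
\]
Define $E_n(q,y)$ by
\begin{multline}\label{eq:starstar}
  1+\sum_{n\ge1}E_n(q,y)x^n\\
  =\Exp\Bigl((1-q)\Log\Exp_\Theta\Bigl(\frac y{1-q}
    \sum_{n\ge1}q^{(m-1)n^2+1}z_n(q^{-1})x^n\Bigr)\Bigr).
  \tag{$**$}
\end{multline}
Then we have
\[
  \sum_i\dim H^i_c(M_{m,n})\,t^i=-t^{-1}E_n(t^2,-t).
\]
For example, pairs of $3\times3$ matrices give $t^{16}+t^{17}+t^{20}$. The
coefficient of $y$ in $E_n$ is the intersection cohomology computed by
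Meinhardt--Reineke \cite{MR}. The coefficient of $y^k$ comes from decompositions of
$n$ into $k$ parts. The same formula holds for any symmetric quiver with a loop at
each vertex and any stability parameter (Theorem~\ref{thm:quiver}). We do not treat
vertices without loops, nor integral coefficients.

As an application we get the local Betti numbers of moduli spaces of semistable
bundles on a curve. We also show that the local cohomological dimension of
$M_{m,n}$ in any embedding exceeds the codimension by exactly
$n\bigl((m-1)(n-1)-2\bigr)$, whenever this number is nonnegative. Le~Bruyn and
Teranishi \cite{LT} proved that $M_{m,n}$ is a complete intersection only for
$(m-1)(n-1)\le2$. Thus their list stays the same for set-theoretic complete
intersections.

Here is the plan. In \S\ref{sec:abel} we prove \eqref{eq:star}. The main point is a
computation of the fibers of the Lie bracket of a compact group by the
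Fourier--Sato transform. This is a real counterpart of Hausel's use of the
arithmetic Fourier transform for fibers of moment maps \cite{Ha}. We pass from
level sets to singular quotients by Oliver's solution of the Conner conjecture
\cite{Ol}. In \S\ref{sec:torus} we study quotients by a torus. In
\S\ref{sec:Betti} we combine the two and derive the formulas and their applications.

\subsection*{Notations}

$H^*$ and $H^*_c$ denote sheaf cohomology with coefficients in $\Q$, for the
classical topology. We put $P_t(X)=\sum_i\dim H^i_c(X)\,t^i$.

$K$ is a maximal compact subgroup of $G$ such that $T=K\cap T_\C$ is a maximal
torus of $K$, and $N$ is the normalizer of $T$ in $K$. We fix an invariant inner
product on $\fk=\operatorname{Lie}K$. We write $\fm$ for the orthogonal complement
of $\ft=\operatorname{Lie}T$, and $\fc\subset\ft$ for an open Weyl chamber.

Further conventions:
\begin{itemize}
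\item A \emph{half-space} is a closed affine half-space. It has $H^*_c=0$.
\item $\Tutte_{\mathsf M}$ is the Tutte polynomial of a matroid $\mathsf M$.
\item $\Exp(\sum c_\nu\nu)=\prod(1-\nu)^{-c_\nu}$, where $\nu$ runs over monomials
in $q^{\pm1/2}$, $y$ and the variables $x$, of positive degree in $x$. Its inverse
is $\Log$.
\item $(q)_n=(1-q)\cdots(1-q^n)$, and $(q)_d=\prod_i(q)_{d_i}$ for a vector $d$.
\end{itemize}

\section{Abelianization}\label{sec:abel}

\subsection{General situation}

All spaces are locally compact and Hausdorff.

\begin{Definition}
A \emph{partial map} $f\colon X\dashrightarrow X'$ is a proper map from an open
subset $X^\circ\subset X$ to $X'$. It is an \emph{equivalence} if the composite
$H^*_c(X')\to H^*_c(X^\circ)\to H^*_c(X)$ is an isomorphism.
\end{Definition}

\begin{Lemma}\label{lem:equiv}
Let $f\colon X\dashrightarrow X'$ be a partial map.

\textup{(1)} Suppose that $f$ commutes with maps $p\colon X\to B$,
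$p'\colon X'\to B$, and is an equivalence on each fiber. Then $f$ is an
equivalence. If all fibers of $p$ are half-spaces, then $H^*_c(X)=0$.

\textup{(2)} Suppose that $X$, $X'$ are invariant locally closed subsets of
finite dimensional representations of a compact Lie group $H$, and that $f$ is an
equivariant equivalence. Then $X/H\dashrightarrow X'/H$ is an equivalence.
\end{Lemma}

\begin{proof}
(1) We have a morphism $Rp'_!\Q\to Rp_!\Q$ induced by $f$. By base change the stalks
of these complexes are $H^*_c$ of the fibers. Both assertions follow.

(2) We use Oliver's theorem \cite{Ol}: if a compact Lie group acts with finitely
many orbit types on a compact finite dimensional space which is $\Q$-acyclic, then
the orbit space is $\Q$-acyclic. Now $f$ extends to a continuous map between one
point compactifications, sending the complement of $X^\circ$ to infinity. Its
mapping cone satisfies the hypotheses. The orbit space of this cone is the mapping
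cone for $X/H\dashrightarrow X'/H$.
\end{proof}

\subsection{Fibers of the Lie bracket}

We identify $K\times_N\fm$ with the space of pairs $(\fs,v)$ of a Cartan subalgebra
$\fs\subset\fk$ and a vector $v\perp\fs$. Put
\begin{alignat*}{2}
  X&=\fk\times\fk, &\qquad \gamma(a,b)&=[a,b],\\
  X'&=\fc\times\ft\times(K\times_N\fm), &\qquad \gamma'(h,h',\fs,v)&=v .
\end{alignat*}
The group $K$ acts on $X$ diagonally, and on $X'$ through the last factor.

Let $X^\circ\subset X$ be the set where $a$ is regular. A point of $X^\circ$ is
uniquely written as
\begin{equation}\label{eq:psi}
  (a,b)=\psi(h,h',[k,x]):=\bigl(\Ad_kh,\ \Ad_k(h'+x)\bigr)
\end{equation}
with $h\in\fc$, $h'\in\ft$ and $[k,x]\in K\times_T\fm$. Since $\ad_h$ is invertible
on $\fm$, the map
\begin{equation}\label{eq:chart}
  X^\circ\to\fc\times\ft\times(K\times_T\fm),\qquad
  (a,b)\mapsto(h,h',[k,\ad_hx])
\end{equation}
is a diffeomorphism. We compose it with the quotient by the free action of $W$ on
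$K\times_T\fm$. The result is a $K$-equivariant partial map
$\varphi\colon X\dashrightarrow X'$ with $\gamma'\varphi=\gamma$.

\begin{Proposition}\label{prop:bracket}
For every $\eta\in\fk$ the restriction
$\varphi\colon\gamma^{-1}(\eta)\dashrightarrow\gamma'^{-1}(\eta)$ is an equivalence.
\end{Proposition}

\begin{proof}
Let $\mathcal F$ be the cone of $R\gamma'_!\Q\to R\gamma_!\Q$. We must show
$\mathcal F=0$. Rescaling $b$ and $v$, we see that both complexes are conic, hence so
is $\mathcal F$. The Fourier--Sato transform is an equivalence on conic complexes
\cite[Th.~3.7.9]{KS}, and the stalk of the transform of $\mathcal F$ at $\xi\in\fk$ is
$R\Gamma_c(\{\eta\mid\langle\eta,\xi\rangle\le0\};\mathcal F)$. So it suffices to
prove, for each $\xi$, that $\varphi$ is an equivalence between
\[
  X_\xi=\{\langle[a,b],\xi\rangle\le0\}\subset X
  \quad\text{and}\quad
  X'_\xi=\{\langle v,\xi\rangle\le0\}\subset X' .
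\]

Let $K_\xi$ be the centralizer of $\xi$, which is connected. If $[\xi,a]\ne0$, the
fiber of $X_\xi$ over $a$ is a half-space, because
$\langle[a,b],\xi\rangle=\langle b,[\xi,a]\rangle$. If $\xi\notin\fs$, the fiber of
$X'_\xi$ over $(h,h',\fs)$ is a half-space. By Lemma~\ref{lem:equiv}(1), $H^*_c$ does
not change when we restrict to the closed subsets
\[
  A=\fk_\xi\times\fk\subset X_\xi,\qquad
  A'=\{(h,h',\fs,v)\mid\xi\in\fs\}\subset X'_\xi .
\]
We have $\varphi^{-1}(A')=A\cap X^\circ$. Therefore it remains to show that
$\varphi\colon A\dashrightarrow A'$ is an equivalence.

We claim that the deck transformations of the covering $A\cap X^\circ\to A'$ preserve
the orientation coming from the vector space $A$. Let
$P=\{[k,x]\in K\times_T\fm\mid\xi\in\Ad_k\ft\}$. It is a vector bundle over a disjoint
union of flag manifolds of $K_\xi$. Formula \eqref{eq:psi} defines a map
$\psi\colon\ft\times\ft\times P\to A$. As in Weyl's integration formula, its Jacobian
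is a nowhere vanishing function times $\prod_\alpha\alpha(\Ad_kh)^2$, where $\alpha$
runs over positive roots of $K_\xi$. Hence there is a unique orientation of
$\ft\times\ft\times P$ for which the Jacobian is nonnegative. Since $\psi$ is invariant
under the diagonal action of $W$, so is this orientation. But $W$ preserves the
orientation of $\ft\times\ft$. So the action of $W$ on $P$ alone preserves it too.
Finally \eqref{eq:chart} differs from $\psi^{-1}$ by $\ad_h|_\fm$, which is invertible
and skew-symmetric, and so has positive determinant. The claim follows.

Thus $A'$ is an oriented manifold, and $A\cap X^\circ\to A'$ is an orientation
preserving covering of degree $|W|$. Moreover $A'$ is homotopy equivalent to the space
of Cartan subalgebras of $\fk_\xi$. This is the quotient of the flag manifold of
$K_\xi$ by its Weyl group, so it is $\Q$-acyclic. By Poincar\'e duality $H^*_c(A')$ is
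$\Q$, placed in the top degree. The same is true for $A$, and the map between the two
is multiplication by $|W|$.
\end{proof}

\subsection{GIT quotients}

Embed $Y$ as a closed subvariety in a representation $V$ of $G$. Choose a
$K$-invariant hermitian form on $V$, and let $\mu\colon V\to\fk$ be the quadratic moment
map. We normalize moment maps so that
\begin{equation}\label{eq:moment}
  \langle\mu(u+\sqrt{-1}u'),\xi\rangle=\langle\xi u,u'\rangle
\end{equation}
when $V=U\otimes\C$ for a Euclidean representation $U$ of $K$. For $U=\fk$ this is
the Lie bracket.

By the Kempf--Ness theorem the inclusion induces a homeomorphism
\[
  (Y\cap\mu^{-1}(\theta))/K\cong Y\git_\theta G .
\]
(See \cite{KN,Sc} for $\theta=0$, and \cite{Ki,Ho} in general.) On the left $\theta$
stands for the central element of $\fk$ given by a fixed nonzero multiple of the
derivative of the character. We also regard it as a linear form on $\ft$.

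\begin{Theorem}\label{thm:abel}
For every affine $G$-variety $Y$ and every character $\theta$ we have
\[
  H^i_c\bigl((\g\times Y)\git_\theta G\bigr)\cong
  H^{i-2\ell}_c(Y\git_\theta T_\C)^W .
\]
\end{Theorem}

\begin{proof}
Consider the equivariant map $\nu=\theta-\mu\colon Y\to\fk$, and form fiber products
with $\gamma$ and $\gamma'$. The partial map
\[
  \varphi\times\operatorname{id}\colon X\times_\fk Y\dashrightarrow X'\times_\fk Y
\]
is an equivalence over each point of $Y$ by Proposition~\ref{prop:bracket}. By
Lemma~\ref{lem:equiv} it is an equivalence, and remains one after dividing by $K$. The
Kempf--Ness theorem for $G$ and for $T_\C$ gives
\begin{align*}
  (X\times_\fk Y)/K&=\{(a,b,y)\mid[a,b]+\mu(y)=\theta\}/K
    \cong(\g\times Y)\git_\theta G,\\
  (X'\times_\fk Y)/K&=\fc\times\ft\times\nu^{-1}(\fm)/N
    \cong\R^{2\ell}\times(Y\git_\theta T_\C)/W .
\end{align*}
The assertion follows.
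\end{proof}

\section{Quotients by a torus}\label{sec:torus}

In this section $N$ may be any compact Lie group whose identity component is a torus
$T$, and $W=N/T$. Let $U$ be a Euclidean representation of $N$.

\subsection{Orbit spaces}

As a representation of $T$ we have $U=U^T\oplus\bigoplus_{\alpha\in\Phi}\C_\alpha$,
where $\Phi$ is a list of nonzero weights, each defined up to sign. Let $r$ be the rank
of $\Phi$. A \emph{flat} is a subspace $F\subset\ft$ which is an intersection of some of
the hyperplanes $\Ker\alpha$. We allow $F=\ft$. The Lie algebra $\ft_u$ of the
stabilizer of $u\in U$ is a flat. We write
\[
  r_F=\codim F,\qquad T_F=\exp F,\qquad U_F=\{u\mid\ft_u=F\}.
\]
The set $U_F$ is open in the subspace $U^F$ fixed by $T_F$. Let $U_{\le i}$ be the
closed set $\{u\mid\dim Tu\le i\}$. It is the union of the $U_F$ with $r_F\le i$.

\begin{Lemma}\label{lem:parity}
\textup{(1)} For $0\le i\le r$ we have $H^n_c(U_{\le i}/T)=0$ unless
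$n\equiv i+\dim U\pmod2$.

\textup{(2)} For $0\le i\le r$ there are $W$-equivariant exact sequences
\[
  0\to H^{n-1}_c(U_{\le i-1}/T)\to\bigoplus_{r_F=i}H^n_c(U_F/T)
  \to H^n_c(U_{\le i}/T)\to0 .
\]

\textup{(3)} We have $H^n_c(U_F/T)=0$ unless $n\equiv r_F+\dim U\pmod2$, and
$H^n(U_F/T)=0$ for odd $n$.
\end{Lemma}

\begin{proof}
(1) We use induction on $|\Phi|$. The case $i=0$ is clear, as $U_{\le0}=U^T$. Let
$i\ge1$ and write $U=U'\oplus\C_\alpha$ with $\alpha\in\Phi$.

Suppose that $i=r$ and the weights of $U'$ have rank $r-1$. Then a circle in $T$ rotates
$\C_\alpha$ and fixes $U'$. So $U/T=U'/T\times[0,\infty)$, and $H^*_c(U/T)=0$.

In all other cases the weights of $U'$ have rank at least $i$. The closed subset of
$U_{\le i}/T$ where the last coordinate vanishes is $U'_{\le i}/T$, and induction applies
to it. Its complement is
\[
  \R_{>0}\times\{u'\in U'\mid\dim T'u'\le i-1\}/T'',
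\]
where $T''\subset T$ is the kernel of the character $\alpha$ and $T'$ is its identity
component. We may replace $T''$ by $T'$ without changing $H^*_c$, since $T''/T'$ acts
through the connected group $T$. The weights of $T'$ on $U'$ have rank $r-1$, so
induction applies again. Both pieces have cohomology only in degrees
$\equiv i+\dim U$.

(2) By (1) the restriction from $U_{\le i}/T$ to $U_{\le i-1}/T$ is zero on $H^*_c$. So
the long exact sequence breaks up.

(3) The first assertion follows from (1) and (2). The second follows from it by
Poincar\'e duality. Indeed $U_F/T$ is an oriented orbifold of dimension
$\dim U^F-r_F$, and $\dim U^F\equiv\dim U\pmod2$.
\end{proof}

The next formulas are known. The first is due to Hughes--Swartz \cite{HuS}, and the
second is contained in \cite{DPV}.

\begin{Lemma}\label{lem:Tutte}
Let $U$ be a sum of lines $\C_\alpha$, where zero weights are allowed, and let
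$\mathsf M$ be the matroid of the weights. Then
\[
  P_t(U/T)=t^r\,\Tutte_{\mathsf M}(0,t^2),\qquad
  P_t\bigl((U\setminus U_{\le r-1})/T\bigr)=t^r\,\Tutte_{\mathsf M}(1,t^2).
\]
\end{Lemma}

\begin{proof}
This is clear if all weights are zero. Otherwise we cut each space into two pieces as in
the proof of Lemma~\ref{lem:parity}(1). If $\alpha$ is not a coloop, $P_t$ is additive by
parity. The pieces contribute the polynomial for $\mathsf M\setminus\alpha$ and $t$ times
that for $\mathsf M/\alpha$. If $\alpha$ is a coloop, the first polynomial is zero, and
for the second the closed piece is empty. This is the recursion for the Tutte polynomial.
\end{proof}

\subsection{Characters}

Let $w\in W$ and let $F$ be a flat with $wF=F$. We put
\[
  z_F(w;q)=\sum_jq^j\tr\bigl(w\,|\,H^{2j}(U_F/T)\bigr).
\]
When $U^T=0$ we also put
\[
  \delta_F(w;q)=(-1)^{r_F}\sum_jq^j\tr\bigl(w\,|\,H_c^{r_F+2j}(U_F/T)\bigr).
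\]
The determinant of $w$ on $U$, $U^F$ or $U/U^F$ means that of any lift of $w$ to $N$. In
the following lemma the sums run over all flats with $wF=F$.

\begin{Lemma}\label{lem:char}
We have
\begin{equation}\label{eq:z}
  \frac1{\det(1-qw|\ft)}=
  \sum_F\det(w|U/U^F)\,q^{\frac12\dim U/U^F}\frac{z_F(w;q)}{\det(1-qw|F)} .
\end{equation}
If $U^T=0$, we also have
\begin{gather}
  \frac{\det(w|U)\,q^{\frac12\dim U}}{\det(1-qw|\ft)}
   =\sum_F\frac{\delta_F(w;q)}{\det(1-qw|F)},\label{eq:delta}\\
  (-1)^r\sum_jq^j\tr\bigl(w\,|\,H_c^{r+2j}(U/T)\bigr)
   =\sum_F\delta_F(w;q).\label{eq:orbit}
\end{gather}
\end{Lemma}

\begin{proof}
The submanifolds $U_F$ stratify $U$, and the normal space $U/U^F$ has even dimension. We
have $H^*_T(U_F)\cong H^*(U_F/T)\otimes H^*(BT_F)$, which lives in even degrees by
Lemma~\ref{lem:parity}(3). Hence the equivariant Thom--Gysin sequences split into short
exact sequences. Taking the trace of $w$ on $H^*_T(U)=H^*(BT)$, we get \eqref{eq:z}.

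Suppose $U^T=0$. Poincar\'e duality on $U_F/T$ says
\[
  \delta_F(w;q)=(-q)^{-r_F}q^{\frac12\dim U^F}
  \det(w|U^F)\det(w|\ft/F)\,z_F(w;q^{-1}).
\]
Since $w$ is orthogonal, we have
\[
  \det(1-q^{-1}w|F)=(-q)^{-\dim F}\det(w|F)\det(1-qw|F).
\]
Replace $q$ by $q^{-1}$ in \eqref{eq:z}, and multiply by
$(-q)^{-\dim\ft}q^{\frac12\dim U}\det(w|U)\det(w|\ft)$. This gives \eqref{eq:delta}.
Finally \eqref{eq:orbit} is the alternating sum over $i$ of the sequences in
Lemma~\ref{lem:parity}(2) with $n=i+2j$.
\end{proof}

\subsection{Lawrence toric varieties}

Let $V=U\otimes\C$, and let $\theta$ be a $W$-invariant character of $T_\C$. We introduce
the $N$-invariant locally closed set
\[
  I=\{(u',u,\xi)\in U\times U\times\ft\mid\xi u=0,\ \theta|_{\ft_u}=0\}.
\]

\begin{Lemma}\label{lem:inertia}
There is a $W$-equivariant isomorphism
\[
  H^*_c(\ft\times V\git_\theta T_\C)\cong H^*_c(I/T).
\]
\end{Lemma}

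\begin{proof}
Consider
\[
  Z=\{(u',u,\xi)\mid\langle\xi u,u'\rangle\le\theta(\xi)\},\qquad
  I'=\{(u',u,\xi)\mid\xi u=0,\ \theta(\xi)\ge0\}.
\]
By \eqref{eq:moment} the set $Z$ contains $\mu^{-1}(\theta)\times\ft$ as a closed subset.
The fibers of the complement over $(u',u)$ are half-spaces. It also contains $I'$ as a
closed subset, and the fibers of $Z\setminus I'$ over $(u,\xi)$ are half-spaces. Finally
$I$ is open in $I'$, and the fibers of $I'\setminus I$ over $(u',u)$ are half-spaces in
$\ft_u$. So we have $N$-equivariant equivalences
\[
  \mu^{-1}(\theta)\times\ft\longrightarrow Z\longleftarrow I'\dashrightarrow I .
\]
Now divide by $T$, and apply Lemma~\ref{lem:equiv}(2) and the Kempf--Ness theorem.
\end{proof}

\begin{Proposition}\label{prop:toric}
There is an isomorphism of graded representations of $W$
\[
  H^*_c(\ft\times V\git_\theta T_\C)\cong\bigoplus_{F\subset\Ker\theta}
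  H^*_c(F\times U^F\times U_F/T)\otimes H^*_c\bigl((U/U^F)/T_F\bigr).
\]
\end{Proposition}

\begin{proof}
We filter $I/T$ by the closed subsets $\{u\in U_{\le i}\}$. The strata are the spaces
$F\times(U\times U_F)/T$ with $F\subset\Ker\theta$.

The projection $(U\times U_F)/T\to U_F/T$ is locally of the form
$(U/T_F\times S)/\Gamma\to S/\Gamma$, where $S$ is a slice and $\Gamma\subset T/T_F$ is
finite. The connected group $T/T_F$ acts trivially on $H^*_c(U/T_F)$. So the higher direct
images with proper supports are constant sheaves, and the Leray spectral sequence starts
from $H^*_c(U_F/T)\otimes H^*_c(U/T_F)$. The weights of $T_F$ on $U$ have rank $r-r_F$. By
Lemma~\ref{lem:parity} this tensor product lives in degrees $\equiv r\pmod2$. Therefore it
is isomorphic to $H^*_c((U\times U_F)/T)$. Note also that
$U/T_F=U^F\times(U/U^F)/T_F$.

It remains to see that the spectral sequence of the filtration degenerates. The involution
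$\xi\mapsto-\xi$ of $I/T$ preserves the filtration. On the term belonging to $F$ it acts by
$(-1)^{\dim F}$, and this term lives in degrees $\equiv r+\dim F$. Hence the involution
acts on the whole part of total degree $n$ by $(-1)^{n-r}$. The differentials commute with
it and raise $n$ by one, so they vanish.

Both spectral sequences are equivariant, and rational representations of a finite group
are semisimple. We conclude by Lemma~\ref{lem:inertia}.
\end{proof}

Let $\mathsf M$ be the matroid of $\Phi$, and $\Phi_F\subset\Phi$ the list of weights
vanishing on $F$. Together with Lemma~\ref{lem:Tutte} we get

\begin{Corollary}\label{cor:toric}
\[
  P_t(V\git_\theta T_\C)=t^{2\dim U^T}\sum_{F\subset\Ker\theta}
  t^{2|\Phi_F|+r-r_F}\,
  \Tutte_{\mathsf M|\Phi_F}(1,t^2)\,\Tutte_{\mathsf M/\Phi_F}(0,t^2).
\]
\end{Corollary}

For example, let $U=\C^2$ with the scalar action of the circle. For $\theta=0$ we get
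$t^3+t^4+t^6$, the polynomial of the three dimensional quadric cone. For $\theta\ne0$ we
get $t^4+t^6$, that of its small resolution.

\section{Betti numbers}\label{sec:Betti}

\subsection{General group}

We return to the group $G$. Let $U$ be a Euclidean representation of $K$. Every orthogonal
representation of $G$ has the form $U\otimes\C$. For a flat $F$, let $W_F\subset W$ be its
stabilizer, and put $n_F=\dim F+\dim U^F$.

\begin{Theorem}\label{thm:general}
Let $M=(\g\oplus U\otimes\C)\git_\theta G$. Then
\[
  H^n_c(M)\cong\bigoplus_F\bigoplus_{j\ge0}
  \Bigl(H_{2j}(U_F/T)\otimes
   H_c^{n-2n_F+2j}\bigl((U/U^F)/T_F\bigr)\Bigr)^{W_F},
\]
where $F$ runs over representatives of the $W$-orbits of flats contained in $\Ker\theta$.
\end{Theorem}

\begin{proof}
Since $W$ acts trivially on $H^*_c(\ft\times\ft)$, Theorem~\ref{thm:abel} can be written as
$H^*_c(M)\cong H^*_c(\ft\times\ft\times V\git_\theta T_\C)^W$, where $V=U\otimes\C$. We insert
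Proposition~\ref{prop:toric}. The orbifold $\ft\times F\times U^F\times U_F/T$ has dimension
$2n_F$. An element $w\in W_F$ acts on its orientation by
\[
  \det(w|\ft)\det(w|F)\det(w|U^F)^2\det(w|\ft/F)=1 .
\]
So the $H_c^{2n_F-i}$ of this orbifold is $W_F$-equivariantly isomorphic to $H_i(U_F/T)$,
which vanishes for odd $i$.
\end{proof}

\begin{Remark}
Equation \eqref{eq:z}, applied to the subspaces $U^F$, determines the characters $z_F$ by
induction on $r_F$. In the same way \eqref{eq:delta} and \eqref{eq:orbit}, applied to $T_F$
acting on $U/U^F$, determine the characters of the second factors. Thus the Betti numbers of
$M$ are obtained from the weights of $U$ by a finite recursion. For quivers we now solve this
recursion.
\end{Remark}

\subsection{Quiver case}

Let $Q$ be a finite quiver with $a_{ij}$ arrows from $i$ to $j$. We assume
\[
  a_{ij}=a_{ji},\qquad a_{ii}\ge1 .
\]
Put $(d,e)=\sum_{i,j}(a_{ij}-\delta_{ij})d_ie_j$, the negative of the Euler form. Let $\theta$
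be an integral linear form on dimension vectors. For $d$ with $\theta(d)=0$, let $M^\theta_d$
be the moduli space of $\theta$-semistable representations of dimension $d$ \cite{Ki}.

It is a quotient as in Theorem~\ref{thm:general}, with $K=\prod_iU(d_i)$ and
$W=W_d=\prod_iS_{d_i}$. The space $U=U_d$ consists of $a_{ii}-1$ hermitian matrices of size
$d_i$ for each $i$, and $a_{ij}$ complex $d_i\times d_j$ matrices for each $i<j$. We have
$\dim U_d=(d,d)$.

Let $\Omega$ be a set with $d_i$ elements of color $i$, so that $\ft=\R^\Omega$. The weights of
$U_d$ are the edges of a graph on $\Omega$, in which two elements of colors $i$, $j$ are joined
by $a_{ij}-\delta_{ij}$ edges. Let $c(d)$ be the number of connected components of this graph.
A flat consists of the vectors which are constant on the blocks of a partition of $\Omega$ into
connected blocks.

Let $U^\circ_d\subset U_d$ be the set where $\ft_u$ consists of constant vectors. It is empty if
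$c(d)>1$. For $d\ne0$ we put
\[
  z_d(q)=\sum_jq^j\dim H^{2j}(U^\circ_d/T)^{W_d},\qquad
  b_d(q)=q^{(d,d)+1}z_d(q^{-1}).
\]

The $W_d$-orbits of partitions of $\Omega$ correspond to multisets $\bd=\{d^1,\dots,d^k\}$ of
nonzero dimension vectors with sum $d$. The stabilizer of a partition is
$\prod_aW_{d^a}\rtimes\Aut\bd$, where $\Aut\bd\subset S_k$ permutes equal vectors. For the
corresponding flat $F$ we have
\[
  U_F=\prod_aU^\circ_{d^a},\qquad T_F=U(1)^k,\qquad
  U/U^F=U_\bd:=\bigoplus_{a<b}\C^{(d^a,d^b)} .
\]
Here $(t_1,\dots,t_k)$ acts on the summand for $a<b$ by $t_at_b^{-1}$. A partition with a
disconnected block is not a flat. It does no harm to include it in the sums below, because
$z_{d^a}=0$ for that block.

Let $\varepsilon$ be the determinant character of the stabilizer on the real vector space
$U_\bd$. It is trivial on $\prod_aW_{d^a}$, which acts complex linearly. The transposition of
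two blocks of dimension $e$ acts antilinearly on the summand between them, and exchanges
other summands in pairs. So $\varepsilon=(-1)^{(e,e)}$ on it.

Define $\Theta(x^d)=(-q^{1/2})^{(d,d)}x^d$ and $\Exp_\Theta=\Theta\circ\Exp\circ\Theta^{-1}$. Let
$L_e$ ($e\ne0$) be graded vector spaces with Hilbert series $\dim_qL_e$. Then
\begin{multline}\label{eq:twisted}
  \Exp_\Theta\Bigl(\sum_e\dim_qL_e\;x^e\Bigr)\\
  =\sum_\bd q^{\frac12\dim U_\bd}\,
  \dim_q(\varepsilon\otimes L_{d^1}\otimes\dots\otimes L_{d^k})^{\Aut\bd}\;
  x^{d^1+\dots+d^k}.
\end{multline}
Indeed $\Exp\circ\Theta^{-1}$ produces symmetric powers of $L_e$ if $(e,e)$ is even, and
exterior powers if it is odd. The remaining factor is $(-q^{1/2})$ to the power
$(d,d)-\sum_a(d^a,d^a)=\dim U_\bd$.

\begin{Lemma}\label{lem:DT}
We have
$\displaystyle\sum_d\frac{x^d}{(q)_d}
=\Exp_\Theta\Bigl(\frac1{1-q}\sum_{d\ne0}z_d(q)x^d\Bigr)$.
\end{Lemma}

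\begin{proof}
Average \eqref{eq:z} over $W_d$. The left hand side becomes $1/(q)_d$. The right hand side
becomes the coefficient of $x^d$ in \eqref{eq:twisted} for
$L_e=H^*(U^\circ_e/T)^{W_e}\otimes H^*(BU(1))$, graded by half of the degree.
\end{proof}

\begin{Remark}
So the $z_d$ are, up to normalization, the Donaldson--Thomas invariants of $Q$ \cite{KoS,Ef}.
Their description by Weyl group invariants was given by Reineke--Rhoades--Tewari \cite{RRT} in
the language of zonotopal algebras.
\end{Remark}

\begin{Theorem}\label{thm:quiver}
Define $E_d(q,y)$ by
\[
  \sum_{\theta(d)=0}E_d(q,y)x^d=
  \Exp\Bigl((1-q)\Log\Exp_\Theta\Bigl(\frac y{1-q}
  \sum_{d\ne0,\ \theta(d)=0}b_d(q)x^d\Bigr)\Bigr).
\]
Then $P_t(M^\theta_d)=(-t)^{-c(d)}E_d(t^2,-t)$.
\end{Theorem}

\begin{proof}
In this proof all multisets $\bd$ consist of vectors with $\theta(d^a)=0$. This is the condition
$F\subset\Ker\theta$. Let $B_e$ be $H_*(U^\circ_e/T)^{W_e}$, with $H_{2j}$ placed in degree
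$2((e,e)+1-j)$. It is even, and $\dim_qB_e=b_e(q)$ if $q$ counts half of the degree. Put
$B_\bd=B_{d^1}\otimes\dots\otimes B_{d^k}$.

The group $\prod_aW_{d^a}$ acts trivially on $H^*_c(U_\bd/U(1)^k)$, as it lies in the connected
centralizer of $T_F$ in $K$. Also $n_F=\sum_a((d^a,d^a)+1)$. Hence Theorem~\ref{thm:general} reads
\begin{equation}\label{eq:decomp}
  H^*_c(M^\theta_d)\cong\bigoplus_\bd
  \bigl(B_\bd\otimes H^*_c(U_\bd/U(1)^k)\bigr)^{\Aut\bd}.
\end{equation}
If $B_\bd\ne0$, all blocks are connected, and the weights of $U_\bd$ have rank $k-c(d)$. By
Lemma~\ref{lem:parity} the summand for $\bd$ lives in degrees $k-c(d)+2j$. Let $h_{d,k,j}$ be the
total dimension in this degree of the summands with $k$ parts, and put
\[
  E'_d=\sum_{k,j}(-1)^{k-c(d)}h_{d,k,j}\,y^kq^j .
\]
Then $P_t(M^\theta_d)=(-t)^{-c(d)}E'_d(t^2,-t)$. We have to show $E'_d=E_d$.

Let $U^\circ_\bd\subset U_\bd$ be the set where the stabilizer in $U(1)^k$ is one dimensional. Put
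\[
  D=\sum_{\bd\ne\emptyset}\sum_j(-1)^{k-1}y^kq^j
  \dim_q\bigl(B_\bd\otimes H_c^{k-1+2j}(U^\circ_\bd/U(1)^k)\bigr)^{\Aut\bd}
  x^{d^1+\dots+d^k},
\]
where $\dim_q$ refers to the grading of $B_\bd$. The flats of $U_\bd$ are given by partitions of
$\{1,\dots,k\}$. The stratum of such a partition is the product of the spaces $U^\circ_{\bd'}$,
where $\bd'$ runs over the parts into which $\bd$ is cut. In the K\"unneth formula these factors
are permuted with the Koszul sign. The cohomology of a factor with $k'$ members has the parity of
$k'-1$, which agrees with its sign in $D$. Thus the sum over all $\bd$ and all partitions gives
the graded symmetric algebra, whose series is $\Exp(D)$.

Now apply \eqref{eq:orbit} and \eqref{eq:delta} to $U_\bd$ and the group $U(1)^k\rtimes\Aut\bd$.
Multiply each identity by $y^kx^{d^1+\dots+d^k}$ and by the graded trace of $w$ on $B_\bd$. Then
average over $w\in\Aut\bd$, and sum over $\bd$. From \eqref{eq:orbit} we get
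\[
  \sum_dE'_d\,x^d=\Exp(D).
\]
On the right hand side of \eqref{eq:delta} each part carries an additional factor $H^*(BU(1))$.
The left hand side is summed by \eqref{eq:twisted} with $L_e=B_e\otimes H^*(BU(1))$, of degree one
in $y$. So we get
\[
  \Exp_\Theta\Bigl(\frac y{1-q}\sum_{d\ne0,\ \theta(d)=0}b_d(q)x^d\Bigr)
  =\Exp\Bigl(\frac D{1-q}\Bigr).
\]
Eliminating $D$, we obtain $E'_d=E_d$.
\end{proof}

\subsection{Matrix invariants}

Take one vertex with $m\ge2$ loops and $\theta=0$. Then $(n,n)=(m-1)n^2$ and $c(n)=1$.

\begin{Corollary}
We have $P_t(M_{m,n})=-t^{-1}E_n(t^2,-t)$, where $E_n$ is given by \eqref{eq:starstar}.
\end{Corollary}

For $n=2$ put $s=\lfloor m/2\rfloor$. We have $z_1=1$ and $z_2=(1-q^{2s})/(1-q^2)$, and hence
\[
  P_t(M_{m,2})=\sum_{i=0}^{s-1}t^{8m-6-4i}+\sum_{i=1}^{s-1}t^{4m+4i+1}.
\]
For $m=2$ we have $z_1=z_2=z_3=1$ and $z_4=1+q^2$. This gives
\begin{align*}
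  E_3&=yq^{10}-y^2q^8+y^3q^7,\\
  E_4&=y(q^{15}+q^{17})-y^2(q^{12}+q^{13}+q^{14})
       +y^3(q^{10}+q^{11}+q^{12})-y^4q^{11},
\end{align*}
and so
\[
  P_t(M_{2,4})=t^{22}+t^{24}+2t^{25}+t^{26}+t^{27}+t^{29}+t^{30}+t^{34}.
\]

\subsection{Local cohomology}

Let $m\ge2$. A point $p\in M_{m,n}$ is a semisimple representation $\bigoplus_aS_a^{\oplus e_a}$,
where the $S_a$ are distinct simple representations of dimensions $n_a$. The points of the same
type form a stratum of dimension $\sum_a((m-1)n_a^2+1)$. Let $Q_p$ be the quiver with
$\delta_{ab}+(m-1)n_an_b$ arrows from $a$ to $b$. By \cite{LP} the analytic germ of $M_{m,n}$ at $p$
is that of the cone $M^0_e(Q_p)$ at its vertex.

Next let $\mathcal N$ be the moduli space of semistable bundles of rank $nr_0$ and degree $nd_0$ on
a smooth projective curve of genus $g\ge2$, where $r_0$ and $d_0$ are coprime. Put
$m=(g-1)r_0^2+1$. A point of $\mathcal N$ is a sum $\bigoplus_aS_a^{\oplus e_a}$ of distinct stable
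bundles of ranks $n_ar_0$. The dimensions of the strata and the germs are given by the same
formulas \cite{La}.

The quiver $Q_p$ satisfies our assumptions. The local cohomology of a cone at its vertex is its
cohomology with compact supports. Therefore we have

\begin{Corollary}\label{cor:local}
Let $X$ be $M_{m,n}$ or $\mathcal N$. For every $p\in X$ we have
\[
  \sum_i\dim H^i(X,X\setminus\{p\})\,t^i=-t^{-1}E_e(t^2,-t),
\]
where $E_e$ is given by Theorem~\ref{thm:quiver} for $Q_p$ and $\theta=0$.
\end{Corollary}

We recall a theorem of Ogus \cite{Og}, in the topological form of \cite{RSW}. Let $X$ be a closed
subvariety of a smooth complex variety $Z$. Let $X_i$ be the constructible set of points $p$ with
$H^i(X,X\setminus\{p\})\ne0$. Then the largest $j$ with $\mathcal H^j_X(\mathcal O_Z)\ne0$ is
\[
  \dim Z-\min\{i-\dim X_i\mid X_i\ne\emptyset\}.
\]

\begin{Corollary}
Let $X$ be $M_{m,n}$ or $\mathcal N$, and suppose $(m-1)(n-1)\ge2$. For any closed embedding of $X$
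in a smooth variety $Z$, the largest $j$ with $\mathcal H^j_X(\mathcal O_Z)\ne0$ is
\[
  \codim_ZX+n\bigl((m-1)(n-1)-2\bigr).
\]
In particular, $X$ is not locally a set-theoretic complete intersection if $(m-1)(n-1)>2$.
\end{Corollary}

\begin{proof}
As $\dim X=(m-1)n^2+1$, we have to show that the minimum above is $(m+1)n+1$.

Let $p$ lie in a stratum $S$, and suppose $H^i(X,X\setminus\{p\})\ne0$. For the quiver $Q_p$ and the
dimension vector $e$ we have $\ell=\sum_ae_a$ and $\dim U=(m-1)n^2$. We put
\[
  \sigma:=\ell+\dim U^T=\sum_ae_a\bigl((m-1)n_a^2+1\bigr)\ge\dim S .
\]
By Theorem~\ref{thm:abel}, $t^{i-2\ell}$ occurs in the term of Corollary~\ref{cor:toric} for some
flat $F$. Let $k$ be its number of blocks, so that $r-r_F=k-1$.

If $k=1$, then $i\ge2\sigma+2|\Phi|$. Hence
\[
  i-\dim S\ge\sigma+2|\Phi|=\ell+(m-1)n^2\ge(m+1)n+1
\]
by the assumption. If $k\ge2$, then $\Tutte_{\mathsf M/\Phi_F}$ has no constant term, so
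$i\ge2\sigma+2|\Phi_F|+k+1$. Since $|\Phi_F|\ge\ell-k$, we get
\[
  i-\dim S\ge\sigma+\ell+1=1+\sum_ae_a\bigl((m-1)n_a^2+2\bigr)\ge(m+1)n+1 .
\]
The last step uses $(n_a-1)((m-1)n_a-2)\ge0$.

Finally take $p$ with all $n_a=e_a=1$. Then $W$ is trivial and $\sigma=\dim S=mn$. The matroid
$\mathsf M$ is that of the complete graph on $n$ vertices, with each edge repeated $m-1$ times. It
is connected and has at least two elements. So the coefficient of $t^2$ in
$\Tutte_{\mathsf M}(0,t^2)$, which is Crapo's beta invariant, is positive \cite[\S6.2]{BO}. The flat
$F=\ft$ therefore contributes in degree $i=2mn+n+1$, and $i-\dim S=(m+1)n+1$.
\end{proof}

\end{document}
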